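\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\am}{{\bf a}^{-}}
\newcommand{\ap}{{\bf a}^{+}}
\newcommand{\ee}{{\bf e}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A short proof of a matrix product formula]{A short proof of the matrix product formula\\
for a $K$ matrix of $U_q(A^{(1)}_{n-1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Okado and Yoneyama expressed a $K$ matrix for the symmetric tensor
representations of $U_q(A^{(1)}_{n-1})$ as the trace of a product of
$q$-boson valued hypergeometric series. We show that these series are iterated
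$q$-anticommutators. The resulting linear recurrences give the intertwining
relation and the normalization in a few lines. We also include an elementary
proof of the uniqueness and irreducibility statements that lead to the
reflection equation.
\end{abstract}

\maketitle

\section{Introduction}

An integrable boundary condition is described by a $K$ matrix, that is, a
solution to the reflection equation \cite{Ch,Sk}. One way to find such solutions
is to look for intertwiners of a coideal subalgebra of a quantum affine algebra
\cite{DM}. Kuniba, Okado and Yoneyama \cite{KOY} did this for the symmetric
tensor representations of $U_q(A^{(1)}_{n-1})$, of any rank and degree, and a
coideal of $q$-Onsager type \cite{BB}. Their main result \cite[Th.2]{KOY} has the form
\[
K(z)^\gamma_\alpha=(\text{explicit scalar})\times q^{\langle\gamma,\alpha\rangle}\,
\Tr\bigl((q^lz)^{-\oh}G^{\gamma_1}_{\alpha_1}\cdots G^{\gamma_n}_{\alpha_n}\bigr),
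\]
where the $q$-boson operator $G^j_i$ is built from a terminating ${}_2\phi_1$ series.

The proof sketched in \cite{KOY} reduces the intertwining relation to an
identity for two neighboring factors $G^{\gamma_1}_{\alpha_1}G^{\gamma_2}_{\alpha_2}$.
That identity is split into cases according to the signs of $\alpha_1-\gamma_1$
and $\alpha_2-\gamma_2$. Each case is a quadratic relation among ${}_2\phi_1$
series, to be checked by Heine's contiguous relations and a series expansion.
We keep the reduction to two factors and replace the rest of the argument.

First, we show that $G^j_i$ is generated from $G^0_0=1$ by the rules
\[
G^{j+1}_i=G^j_i\ap+q^{i+j+1}\ap G^j_i,\qquad
G^j_{i+1}=\am G^j_i+q^{i+j+1}G^j_i\am ,
\]
while ordinary commutators with ${\bf a}^{\pm}$ lower the indices.
The only summation formula needed is the finite $q$-binomial theorem.

Second, these rules turn one side of the two-factor identity into an expression
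with an evident mirror symmetry. The other side is the mirror image of the
first, so the identity follows, with no case distinction. The same rules
evaluate the scalar in front of the trace.

Third, we prove that the intertwiner is unique and that the relevant tensor
products are irreducible over the coideal. This is \cite[Th.1]{KOY}, whose proof
was deferred there. Appel and Vlaar \cite{AV} have since established generic
irreducibility, and the existence and uniqueness of trigonometric $K$ matrices,
for general quantum affine symmetric pairs. We borrow their idea of treating the
coideal as a perturbation of a nilpotent subalgebra. Letting $q\to1$ at the same
time reduces our case to Burnside's theorem.

Let us mention other related work. Matrix product $K$ matrices originate in
\cite{KP}, and those were identified with coideal intertwiners in \cite{KOY2}.
Explicit higher spin $K$ matrices for $n=2$ are given in \cite{ML}, and a fusion
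construction for Kirillov--Reshetikhin modules in \cite{KOW}. We are not aware of
a proof of the above trace formula other than the original one. Our raising and
lowering rules are $q$-analogues of familiar ones for Weyl ordered monomials
\cite{BD}. For $q$-symmetrized monomials see \cite{GF} and Remark \ref{re:words}.

Section \ref{sec:rep} fixes conventions, which agree with \cite{KOY}.
Section \ref{sec:K} treats uniqueness, irreducibility and the reflection
equation. Section \ref{sec:mp} proves the matrix product formula, and
Section \ref{sec:sum} is a summary. Throughout, $n\ge2$ and $\Z_+=\Z_{\ge0}$.
As in \cite{KOY}, $q$ and the spectral parameters are generic, and we treat them
as indeterminates. We write $\ee_1,\dots,\ee_n$ for the standard basis of $\Z^n$ and put
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\quad
(z;q)_m=\prod_{r=0}^{m-1}(1-zq^r),\quad
\{\alpha\}=\sum_{i=1}^n i\alpha_i,\quad
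\langle\gamma,\alpha\rangle=\sum_{1\le i<j\le n}\gamma_i\alpha_j .
\]

\section{Representations of $U_q(A^{(1)}_{n-1})$ and $R$ matrices}\label{sec:rep}

The quantum affine algebra $U_q=U_q(A^{(1)}_{n-1})$ has Chevalley generators
$e_i,f_i,k_i^{\pm1}$ $(i\in\Z_n)$ and coproduct
\[
\Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad
\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad
\Delta k_i=k_i\otimes k_i .
\]
For $l\in\Z_+$ let $B_l=\{\alpha\in\Z_+^n\mid\alpha_1+\cdots+\alpha_n=l\}$.
Reading subscripts modulo $n$, put $\epsilon_i=\ee_i-\ee_{i+1}$ and
$z_i=z^{\delta_{i0}}$. The symmetric tensor representation $V_{l,z}$ and its dual
$V^*_{l,z}$ have bases $v_\alpha$ and $v^*_\alpha$ $(\alpha\in B_l)$ over $\C(q,z)$, with
\begin{equation}\label{rep}
\begin{aligned}
e_iv_\alpha&=z_i[\alpha_{i+1}]v_{\alpha+\epsilon_i},&\qquad
e_iv^*_\alpha&=-z_i[\alpha_{i+1}+1]q^{\alpha_{i+1}-\alpha_i+2}v^*_{\alpha-\epsilon_i},\\
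f_iv_\alpha&=z_i^{-1}[\alpha_i]v_{\alpha-\epsilon_i},&
f_iv^*_\alpha&=-z_i^{-1}[\alpha_i+1]q^{\alpha_i-\alpha_{i+1}}v^*_{\alpha+\epsilon_i},\\
k_iv_\alpha&=q^{\alpha_i-\alpha_{i+1}}v_\alpha,&
k_iv^*_\alpha&=q^{\alpha_{i+1}-\alpha_i}v^*_\alpha .
\end{aligned}
\end{equation}
Vectors with labels outside $B_l$ are zero.

The $R$ matrices, which enter only Corollary \ref{co:re}, are the $U_q$-linear maps
\begin{align*}
R(x/y)&:V_{l,x}\otimes V_{m,y}\to V_{m,y}\otimes V_{l,x},\\
R^*(x/y)&:V^*_{l,x}\otimes V_{m,y}\to V_{m,y}\otimes V^*_{l,x},\\
R^{**}(x/y)&:V^*_{l,x}\otimes V^*_{m,y}\to V^*_{m,y}\otimes V^*_{l,x},
\end{align*}
normalized so that the matrix element from the labels $(l\ee_1,m\ee_1)$ to
$(m\ee_1,l\ee_1)$ is $1$. Since they commute with the $k_i$, the maps $R$ and
$R^{**}$ conserve the sum of the two labels, and $R^*$ conserves the unstarred
label minus the starred one.

\section{The coideal subalgebra and its intertwiner}\label{sec:K}

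Let $\mathcal B_q\subset U_q$ be the subalgebra generated by
\[
b_i=-e_i+q^2k_if_i+\frac{q}{1-q}k_i\qquad(i\in\Z_n).
\]
We have $\Delta b_i=b_i\otimes k_i+1\otimes(-e_i+q^2k_if_i)$, and so
$\Delta\mathcal B_q\subset\mathcal B_q\otimes U_q$. By (\ref{rep}), a map
\[
K(z):V_{l,z}\to V^*_{l,z^{-1}},\qquad
K(z)v_\alpha=\sum_{\gamma\in B_l}K(z)^\gamma_\alpha v^*_\gamma
\]
commutes with $\mathcal B_q$ if and only if its elements satisfy
\begin{equation}\label{int}
\begin{split}
&-z_i[\alpha_{i+1}]K^\gamma_{\alpha+\epsilon_i}
+z_i^{-1}q^{\alpha_i-\alpha_{i+1}}[\alpha_i]K^\gamma_{\alpha-\epsilon_i}
+\frac{q^{\alpha_i-\alpha_{i+1}+1}}{1-q}K^\gamma_\alpha\\
&\qquad=z_i^{-1}q^{\gamma_{i+1}-\gamma_i}[\gamma_{i+1}]K^{\gamma+\epsilon_i}_\alpha
-z_i[\gamma_i]K^{\gamma-\epsilon_i}_\alpha
+\frac{q^{\gamma_{i+1}-\gamma_i+1}}{1-q}K^\gamma_\alpha
\end{split}
\end{equation}
for all $i\in\Z_n$ and $\alpha,\gamma\in B_l$. Any term with a label outside
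$B_l$ has coefficient zero.

\begin{theorem}\label{th:irr}
The image of $\mathcal B_q$ spans $\mathrm{End}(V_{l,x}\otimes V_{m,y})$ over
$\C(q,x,y)$. In particular, $V_{l,x}\otimes V_{m,y}$ is an irreducible
$\mathcal B_q$ module for generic $x,y$. Any two nonzero solutions of
{\rm(\ref{int})} are proportional.
\end{theorem}

\begin{proof}
At $(q,x,y)=(1,1,-1)$, the generators $e_i$ act on $S^l\C^n\otimes S^m\C^n$ as the elements
\[
(E_{i,i+1},E_{i,i+1})\quad(1\le i<n),\qquad (E_{n,1},-E_{n,1})\quad(i=0)
\]
of $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$, where the $E_{i,j}$ are matrix units.
These generate the whole Lie algebra. Indeed, $E_{n,1}$ is a lowest weight
vector of the adjoint representation, so we obtain every $(Z,-Z)$, and the
brackets of the latter span all $(Z,Z)$. Now $S^l\C^n\otimes S^m\C^n$ is
irreducible over $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$. If $N$ is its dimension,
Burnside's theorem provides $N^2$ words in the $e_i$ whose matrices are linearly
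independent. Let $d(x,y)\in\C(q)[x^{\pm1},y^{\pm1}]$ be the $N^2\times N^2$
determinant formed by the entries of the same words in the $b_i$, acting on
$V_{l,x}\otimes V_{m,y}$. We must show that $d\ne0$.

Put $\zeta=(1-q)^{-2}$ and specialize $x=-y=\zeta^n$. Conjugate by the map
$v_\alpha\otimes v_\beta\mapsto\zeta^{-\{\alpha+\beta\}}v_\alpha\otimes v_\beta$.
Since $\{\epsilon_i\}=n\delta_{i0}-1$, this turns $e_i$ and $f_i$ into
$\zeta e_i$ and $\zeta^{-1}f_i$ acting on $V_{l,1}\otimes V_{m,-1}$. It therefore
turns $-\zeta^{-1}b_i$ into
\[
e_i-q^2(1-q)^4k_if_i-q(1-q)k_i .
\]
This matrix has entries in $\C[q^{\pm1}]$ and equals $e_i$ at $q=1$.
Hence $d(\zeta^n,-\zeta^n)\ne0$, which proves the first assertion.

It follows that a nonzero $\mathcal B_q$-linear map from $V_{l,x}\otimes V_{m,y}$
to a module of the same dimension is invertible. Two such maps are proportional,
because their ratio commutes with all matrices. Taking $m=0$ gives the last assertion.
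\end{proof}

In Section \ref{sec:mp} we construct, for each $l$, a solution of (\ref{int}) with
\begin{equation}\label{norm}
K(z)^{l\ee_1}_{l\ee_1}=1 .
\end{equation}
The standard argument \cite{DM,KOY} then gives the reflection equation.

\begin{corollary}\label{co:re}
Let $K(x)$ and $K(y)$ satisfy {\rm(\ref{int})} and {\rm(\ref{norm})} in degrees $l$
and $m$, and write $K_1=K\otimes1$. Then
\[
K_1(x)R^*((xy)^{-1})K_1(y)R(xy^{-1})=R^{**}(xy^{-1})K_1(y)R^*((xy)^{-1})K_1(x).
\]
\end{corollary}

\begin{proof}
By the coideal property, both sides are $\mathcal B_q$-linear maps
$V_{l,x}\otimes V_{m,y}\to V^*_{l,x^{-1}}\otimes V^*_{m,y^{-1}}$.
By the end of the previous proof, it suffices to show that on each side the
element from $v_{l\ee_1}\otimes v_{m\ee_1}$ to $v^*_{l\ee_1}\otimes v^*_{m\ee_1}$ is $1$.
The conservation law allows $R$ or $R^{**}$ to contribute only its normalized
element. This fixes the incoming unstarred label and the outgoing starred label
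of $R^*$. Its other two labels then add up to $(l+m)\ee_1$, so they are
multiples of $\ee_1$ as well. Only one term remains, and all its factors are $1$.
\end{proof}

\section{Matrix product formula}\label{sec:mp}

Let $\mathcal A_q$ be the algebra of operators on
$F_q=\bigoplus_{m\ge0}\C(q)|m\rangle$ generated by
\[
\ap|m\rangle=|m+1\rangle,\qquad
\am|m\rangle=(1-q^m)|m-1\rangle,\qquad
\ok|m\rangle=q^m|m\rangle .
\]
Thus $\ap\am=1-\ok$ and $\am\ap=1-q\ok$. Taking adjoints for the bilinear form
$\langle m|m'\rangle=(q;q)_m\delta_{mm'}$ defines an anti-automorphism $\iota$ of
$\mathcal A_q$, which exchanges $\ap$ and $\am$ and fixes $\ok$.

We say that $X$ has degree $d$ if it sends each $|m\rangle$ to a multiple of
$|m+d\rangle$. In that case $\ok X=q^dX\ok$. Let $\oh|m\rangle=m|m\rangle$.
An element $X$ of degree $0$ is a polynomial in $\ok$, and
$\Tr(w^\oh\ok^r)=1/(1-q^rw)$. So the power series $\Tr(w^\oh X)$ is a rational
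function of $w$, and we regard it as such. If $X$ and $Y$ have degrees $d$ and
$-d$, a shift of the summation index gives
\begin{equation}\label{cyc}
\Tr(w^\oh XY)=w^d\,\Tr(w^\oh YX).
\end{equation}

For all $i,j\in\Z_+$ define the polynomial
\begin{equation}\label{P}
\begin{split}
P^j_i(t)&=(-q;q)_{i+j}\;{}_2\phi_1\Bigl({q^{-i},-q^{-i}\atop-q^{-i-j}};q,qt\Bigr)
=\sum_{r=0}^i c^j_{i,r}t^r,\\
c^j_{i,r}&=\frac{(-q;q)_{i+j}\,(q^{-2i};q^2)_r\,q^r}{(q;q)_r\,(-q^{-i-j};q)_r}.
\end{split}
\end{equation}
The operators introduced in \cite{KOY} are
\begin{equation}\label{G}
G^j_i=(\ap)^{j-i}P^j_i(\ok)\quad(i\le j),\qquad
G^j_i=P^i_j(\ok)(\am)^{i-j}\quad(i\ge j).
\end{equation}
Note that $G^j_i$ has degree $j-i$, that $\iota(G^j_i)=G^i_j$, and that $G^0_0=1$.

\begin{theorem}[{\cite[Th.2]{KOY}}]\label{th:main}
For each $l\in\Z_+$, the equations {\rm(\ref{int})} and {\rm(\ref{norm})} have exactly
one solution, namely
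\begin{equation}\label{main}
K(z)^\gamma_\alpha=
\frac{q^{\langle\gamma,\alpha\rangle}(q^{-l}z^{-1};q)_{l+1}}{(q^2;q^2)_l\,(-qz^{-1};q)_l}\,
\Tr\bigl((q^lz)^{-\oh}G^{\gamma_1}_{\alpha_1}\cdots G^{\gamma_n}_{\alpha_n}\bigr)
\qquad(\alpha,\gamma\in B_l).
\end{equation}
\end{theorem}

\subsection{Linear recurrences}

Set $G^j_i=0$ if an index is negative. For $X=G^j_i$ we abbreviate its four neighbors as
\[
X^+=G^{j+1}_i,\quad X_+=G^j_{i+1},\quad
X^-=(1-q^{2j})G^{j-1}_i,\quad X_-=(1-q^{2i})G^j_{i-1}.
\]

\begin{lemma}\label{le:rec}
For all $i,j\in\Z_+$, the operator $X=G^j_i$ satisfies
\begin{alignat}{2}
X^+&=X\ap+q^{i+j+1}\ap X,&\qquad X_+&=\am X+q^{i+j+1}X\am,\label{up}\\
\ok X_-&=X\ap-\ap X,& X^-\ok&=\am X-X\am.\label{down}
\end{alignat}
\end{lemma}

\begin{proof}
We first solve (\ref{up}) and then identify the solution with (\ref{G}).
Define maps on $\mathcal A_q$ by $D^+_sZ=Z\ap+q^s\ap Z$ and $D^-_sZ=\am Z+q^sZ\am$.
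Since $\am\ap-q\ap\am=1-q$ is a scalar,
\[
D^-_{s+1}D^+_sZ-D^+_{s+1}D^-_sZ=q^s\,[\am\ap-q\ap\am,\,Z]=0 .
\]
Hence $H^j_i=D^\pm_{i+j}\cdots D^\pm_2D^\pm_1(1)$, formed with $j$ plus signs and
$i$ minus signs, does not depend on the order of the signs. The $H^j_i$ therefore
satisfy (\ref{up}). Also $\iota(H^j_i)=H^i_j$, because $\iota D^\pm_s=D^\mp_s\iota$.

Taking ratios of the coefficients in (\ref{P}), we find
\[
c^{j+1}_{i,r}=(q^r+q^{i+j+1})c^j_{i,r},\qquad
(q^r-1)c^j_{i,r}=q^{j-i+1}(1-q^{2i})c^j_{i-1,r-1},
\]
the latter for $1\le r\le i$. In other words,
\begin{align}
P^{j+1}_i(t)&=P^j_i(qt)+q^{i+j+1}P^j_i(t),\label{P1}\\
P^j_i(qt)-P^j_i(t)&=q^{j-i+1}(1-q^{2i})\,t\,P^j_{i-1}(t)\qquad(i\ge1).\label{P2}
\end{align}
We claim that for all $i,j\in\Z_+$,
\begin{equation}\label{HP}
(\ap)^iH^j_i=(\ap)^jP^j_i(\ok).
\end{equation}
For $j=0$ we have $H^0_i=(-q;q)_i(\am)^i$, and (\ref{HP}) is the finite
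$q$-binomial theorem \cite[(II.4)]{GR}:
\[
(\ap)^i(\am)^i=(q^{1-i}\ok;q)_i=\sum_{r=0}^i\frac{(q^{-i};q)_r}{(q;q)_r}(q\ok)^r .
\]
The step from $j$ to $j+1$ is (\ref{P1}), since $P(\ok)\ap=\ap P(q\ok)$ for any
polynomial $P$. As $\ap$ is injective, (\ref{HP}) gives $H^j_i=G^j_i$ for
$i\le j$, and $\iota$ extends this to all $i,j$. This proves (\ref{up}).

The first relation in (\ref{down}) is clear for $i=0$. For $i\ge1$,
(\ref{HP}) and (\ref{P2}) give
\[
(\ap)^i(X\ap-\ap X)=(\ap)^{j+1}\bigl(P^j_i(q\ok)-P^j_i(\ok)\bigr)
=q^{j-i+1}(\ap)^iX_-\ok=(\ap)^i\ok X_-,
\]
and we cancel $(\ap)^i$. The second relation follows by applying $\iota$.
\end{proof}

\begin{lemma}\label{le:three}
For all $i,j\in\Z_+$, with $X=G^j_i$ and $s=i+j$,
\begin{align}
X_+&=(1+q^{s+1})X\am+X^-\ok,\label{r1}\\
X^+&=(1+q^{s+1})X\ap-q^{2j+2}X_-\ok,\label{r2}\\
(1-q^s)X&=\am X_-+q^{2i}\ap X^-.\label{r3}
\end{align}
\end{lemma}

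\begin{proof}
Eliminating $\am X$ and $\ap X$ between (\ref{up}) and (\ref{down}) gives
(\ref{r1}) and (\ref{r2}), since $\ok X_-=q^{j-i+1}X_-\ok$.
Next apply Lemma \ref{le:rec} to $G^j_{i-1}$ and $G^{j-1}_i$, and eliminate
$G^j_{i-1}\am$ and $G^{j-1}_i\ap$. With $Z=(1-q^{2i})(1-q^{2j})G^{j-1}_{i-1}$, the result is
\[
(1-q^{2i})X=(1+q^s)\am X_--q^sZ\ok,\qquad
(1-q^{2j})X=(1+q^s)\ap X^-+\ok Z .
\]
These hold trivially for $i=0$ and $j=0$, respectively. Add $q^{2i}$ times the
second to the first. The terms with $Z$ cancel, as $\ok Z=q^{j-i}Z\ok$, and
division by $1+q^s$ gives (\ref{r3}).
\end{proof}

\subsection{The two-factor identity}

The following is, up to a scalar factor, the identity to which \cite{KOY}
reduces the intertwining relation.

\begin{proposition}\label{pr:two}
For $a,b,c,d\in\Z_+$ put $X=G^c_a$, $Y=G^d_b$, $\lambda=q^{a+c}$ and $\mu=q^{b+d}$. Then
\begin{equation}\label{two}
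X_+Y_-+q^{2b}X^+Y^-+(1+q)\mu XY=X^-Y^++q^{2c}X_-Y_++(1+q)\lambda XY .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{r1}) and (\ref{r2}) for $X$, the left side is
\[
(1+q\lambda)X(\am Y_-+q^{2b}\ap Y^-)+(1+q)\mu XY+X^-\ok Y_--q^{2b+2c+2}X_-\ok Y^- .
\]
By (\ref{r3}) for $Y$, this equals
\begin{equation}\label{sym}
(1+q\lambda+q\mu-q\lambda\mu)XY+X^-\ok Y_--q^{2b+2c+2}X_-\ok Y^- .
\end{equation}
Now replace $(a,b,c,d)$ by $(d,c,b,a)$ and apply $\iota$. This operation reverses
products and makes the exchanges
\[
X\leftrightarrow Y,\qquad X_\pm\leftrightarrow Y^\pm,\qquad X^\pm\leftrightarrow Y_\pm,
\qquad \lambda\leftrightarrow\mu,\qquad b\leftrightarrow c .
\]
It fixes each term of (\ref{sym}) and carries the left side of (\ref{two}) to the
right side. So the right side also equals (\ref{sym}).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Uniqueness is part of Theorem \ref{th:irr}. Put $w=q^{-l}z^{-1}$ and
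\[
M^\gamma_\alpha=q^{\langle\gamma,\alpha\rangle}\,
\Tr\bigl(w^\oh G^{\gamma_1}_{\alpha_1}\cdots G^{\gamma_n}_{\alpha_n}\bigr).
\]
We show that $M$ satisfies (\ref{int}) and then compute $M^{l\ee_1}_{l\ee_1}$.

\smallskip
\emph{The relation {\rm(\ref{int})} for $1\le i<n$.}
Use the notation of Proposition \ref{pr:two} with
$(a,b,c,d)=(\alpha_i,\alpha_{i+1},\gamma_i,\gamma_{i+1})$. We have
\[
\langle\gamma,\epsilon_i\rangle=-c,\qquad
\langle\epsilon_i,\alpha\rangle=b,\qquad
(1-q^2)[m]=q^{1-m}(1-q^{2m}).
\]
Substitute $M$ into (\ref{int}) and multiply by
$(1-q^2)q^{b+c-1-\langle\gamma,\alpha\rangle}$. Each of the six terms becomes the
trace $\Tr(w^\oh G^{\gamma_1}_{\alpha_1}\cdots G^{\gamma_n}_{\alpha_n})$ with the
factor $XY$ in positions $i,i+1$ replaced, in order, by
\begin{gather*}
-X_+Y_-,\qquad q^{2c}X_-Y_+,\qquad (1+q)\lambda XY\qquad\text{on the left},\\
q^{2b}X^+Y^-,\qquad -X^-Y^+,\qquad (1+q)\mu XY\qquad\text{on the right}.
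\end{gather*}
The two sides agree by (\ref{two}).

\smallskip
\emph{The relation {\rm(\ref{int})} for $i=0$.}
Let $\sigma\alpha=(\alpha_2,\dots,\alpha_n,\alpha_1)$. Then
$\langle\gamma,\alpha\rangle-\langle\sigma\gamma,\sigma\alpha\rangle=l(\gamma_1-\alpha_1)$,
so (\ref{cyc}) gives
\[
M^\gamma_\alpha=z^{\alpha_1-\gamma_1}M^{\sigma\gamma}_{\sigma\alpha}.
\]
Now $\sigma\epsilon_0=\epsilon_{n-1}$, and the first component of $\epsilon_0$ is $-1$.
Hence (\ref{int}) for $(0,\alpha,\gamma)$ is $z^{\alpha_1-\gamma_1}$ times
(\ref{int}) for $(n-1,\sigma\alpha,\sigma\gamma)$, which has just been proved.

\smallskip
\emph{Normalization.}
We have $M^{l\ee_1}_{l\ee_1}=T_l(w)$, where $T_l(w)=\Tr(w^\oh G^l_l)$.
Let $l\ge1$, $X=G^{l-1}_l$ and $\tau=\Tr(w^\oh X\ap)$. By (\ref{cyc}),
$\Tr(w^\oh\ap X)=w\tau$. Thus the first relations in (\ref{up}) and (\ref{down}) give
\[
T_l(w)=(1+q^{2l}w)\tau,\qquad (1-q^{2l})T_{l-1}(qw)=(1-w)\tau .
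\]
Starting from $T_0(w)=1/(1-w)$, induction on $l$ with $w$ as a variable yields
\[
T_l(w)=\frac{(q^2;q^2)_l\,(-q^{l+1}w;q)_l}{(w;q)_{l+1}} .
\]
At $w=q^{-l}z^{-1}$, the quotient $M^\gamma_\alpha/T_l(w)$ is the right side of
(\ref{main}). \qed

\begin{remark}\label{re:words}
Iterating (\ref{r3}) shows that $G^j_i$ is a $q$-symmetrized monomial in the
spirit of \cite{GF}:
\[
G^j_i=\frac{(q^2;q^2)_i\,(q^2;q^2)_j}{(q;q)_{i+j}}\sum_W q^{2\,\mathrm{inv}(W)}\,W .
\]
Here $W$ runs over the words with $i$ letters $\am$ and $j$ letters $\ap$, and
$\mathrm{inv}(W)$ counts the pairs in which $\ap$ stands to the left of $\am$.
For example,
\[
G^1_1=(1+q)(\am\ap+q^2\ap\am)=(1+q)\bigl(1+q^2-q(1+q)\ok\bigr),
\]
in agreement with (\ref{G}).
\end{remark}

\section{Summary and outlook}\label{sec:sum}

We have proved both theorems of \cite{KOY}, and with them the reflection
equation, for every rank and all degrees. The matrix product formula rests on the
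raising and lowering rules of Lemma \ref{le:rec}. The hypergeometric expression
for $G^j_i$ is not used once that lemma is established.

The authors of \cite{KOY} ask whether the $G^j_i$ fit into a quantized reflection
equation of the kind found in \cite{KP}. We have not addressed this question.
Remark \ref{re:words} may be a useful starting point, since it presents $G^j_i$
as a symmetrized product of the generators ${\bf a}^\pm$, as one would expect
from a fusion procedure.

\end{document}
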